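\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\ind}{ind}

\title{The line-free number of $\AG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(n,q)$ be the largest size of a set of points of the affine space $\AG(n,q)$ containing no line, where $q$ is an odd prime power. A cube gives $r(n,q)\ge (q-1)^n$, and equality holds for $n\le 2$. We prove that $r(3,q)-(q-1)^3$ has order of magnitude $q^2$. For prime $q$ the best previous lower bound had order $q^{3/2}$. In particular, three planes are not an asymptotically optimal way to block the lines of $\AG(3,q)$. We also show that $r(n,q)-(q-1)^n$ has order of magnitude $nq^{n-1}$ whenever $3\le n\le q$.

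\medskip

{\it Keywords:}~ line-free set; affine blocking set; incidence-free pair; progression-free set; affine space

{\it AMS subject classification (2020):}~ 51E21, 05B25, 11B25
\end{abstract}

\section{Introduction}
\label{sec:int}

Many questions in extremal combinatorics ask how large a subset of a finite vector space can be if it avoids a given linear pattern. The simplest geometric pattern is a line. Over a field of prime order $p$ a line is a $p$-term arithmetic progression, and for $p=3$ one obtains the cap set problem (see for example \cite{EG}). When the dimension is fixed and the field is large, the question belongs to the theory of blocking sets. It was answered for planes in the 1970s, but in dimension three even the order of the improvement over the obvious construction has remained unknown for prime fields.

Prompted by the work of Elsholtz et al.\ \cite{EFF} and Kov\'acs \cite{Kov}, we determine this order in the present paper.

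A set of points of $\AG(n,q)$ is \emph{line-free} if it contains no line. The \emph{line-free number} of $\AG(n,q)$ is
$$
r(n,q)=\max\{|S| : S\subseteq \F_q^n,\ S \text{ is line-free}\}.
$$
For a prime $p$ it is usually written $r_p(\F_p^n)$. A set is line-free exactly when its complement meets every line, so the smallest size of a set blocking all lines of $\AG(n,q)$ is
$$
b(n,q)=q^n-r(n,q).
$$
Every line meets one of the $n$ coordinate hyperplanes. Hence the cube $(\F_q^*)^n$ is line-free and
\begin{equation}
\label{eq:cube}
r(n,q)\ge (q-1)^n.
\end{equation}

By a theorem of Jamison \cite{Jam} and of Brouwer and Schrijver \cite{BS}, equality holds in \eqref{eq:cube} for $n=2$. It follows that $2q^2-q\le b(3,q)\le 3q^2-3q+1$. When $q$ is a square the leading coefficient is $2$, as one sees from a cone over two disjoint Baer subplanes. A cone over any double blocking set of $\PG(2,q)$ can be used in the same way (see \cite{BDGP}). For prime $p$, however, the smallest known double blocking sets have $3p$ points, or $3p-1$ points for a few small primes \cite{CH}, and so the known cones do not lower the coefficient $3$.

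For prime fields, Elsholtz et al.\ \cite{EFF} proved that
\begin{equation}
\label{eq:eff}
(p-1)^3+p-2\sqrt{p}\le r(3,p)\le p^3-2p^2-(\sqrt{2}-1)p+2,
\end{equation}
and also that $r(3,5)\ge 70$ and $r(3,7)\ge 225$. Recently Kov\'acs \cite{Kov} raised the lower bound to $(p-1)^3+\Omega(p^{3/2})$, which to our knowledge is the best so far, and noted that the coefficient of $p^2$ in $r(3,p)$ is an open question. These results place $r(3,p)-(p-1)^3$ between the orders $p^{3/2}$ and $p^2$, and they leave undecided whether the cube is optimal up to $o(p^2)$. Our main result shows that it is not.

\begin{thm}
\label{thm:order}
Let $q$ be an odd prime power. Then
\begin{equation}
\label{eq:order}
r(3,q)=(q-1)^3+c_q(q-1)^2
\end{equation}
for some real number $c_q$ with $\frac{1}{20}<c_q\le 1$. Moreover, $c_q\ge \frac14$ if $q\equiv 3 \pmod 4$, and $c_q\ge\frac18$ if $q\equiv 5\pmod 8$.
\end{thm}

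Thus $b(3,q)<\frac{59}{20}q^2$ for every odd $q$, and $b(3,q)<\frac{11}{4}q^2$ for $q\equiv 3\pmod 4$. The new part of Theorem \ref{thm:order} is the lower bound. The upper bound $c_q\le 1$ is standard, and no smaller constant is valid for all odd prime powers (see Lemma \ref{lem:baer}). We do not determine the asymptotic value of $c_p$ for primes $p$.

The proof resembles the method by which Elvey-Price, Surani and Zhou \cite{ESZ} bounded the vertex-isoperimetric number of the incidence graph of $\PG(n,q)$. They improve an obvious extremal set by making an exchange along a set of points and a set of hyperplanes with no incidences between them. Over $\F_p$ they find such sets by lifting coordinates to integers and forcing each inner product to lie strictly between $0$ and $p$; see \cite{MW} for earlier work in this direction. We use this lifting step to cover $q\equiv 1\pmod 4$, but we lift discrete logarithms in place of coordinates, and this produces sets of positive density. The passage to the multiplicative group is made through Menelaus' theorem, as in the classical blocking set known as the projective triangle \cite{Hir}. Quadratic residues also occur in one of the constructions of \cite{EFF}.

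The upper bound in Theorem \ref{thm:order} is recalled in section \ref{sec:ub}. In section \ref{sec:lb} we describe the exchange, construct the sets it requires, and deduce the lower bound.

Our second result, proved in section \ref{sec:high}, concerns higher dimensions. Part (a) gives the order of magnitude of $r(n,q)-(q-1)^n$ in both parameters.

\begin{thm}
\label{thm:high}
Let $q$ be an odd prime power.
\begin{enumerate}[\rm (a)]
\item If $3\le n\le q$, then
$$
\frac{1}{20}\left\lfloor\frac n3\right\rfloor<\frac{r(n,q)-(q-1)^n}{(q-1)^{n-1}}<3(n-2).
$$
\item If $q\equiv 3\pmod 4$, then for all positive integers $k$,
$$
r(2k+1,q)\ge (q-1)^{2k+1}+\left(1-\left(\tfrac34\right)^k\right)(q-1)^{2k}.
$$
\end{enumerate}
\end{thm}

\begin{table}[ht]
\begin{center}
\caption{Lower bounds from section \ref{sec:lb} for primes $p\le 23$}
\label{tab:small}
\bigskip
\begin{tabular}{|c|c|c|c|}
\hline $p$ & $(p-1)^3$ & bound for $r(3,p)$ & bound for $c_p$\\
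\hline 3 & 8 & 9 & $1/4$\\
\hline 5 & 64 & 66 & $1/8$\\
\hline 7 & 216 & 225 & $1/4$\\
\hline 11 & 1000 & 1025 & $1/4$\\
\hline 13 & 1728 & 1746 & $1/8$\\
\hline 17 & 4096 & 4111 & $15/256$\\
\hline 19 & 5832 & 5913 & $1/4$\\
\hline 23 & 10648 & 10769 & $1/4$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table \ref{tab:small} lists what the construction gives for small primes. For $p=3$ it yields a largest cap of $\AG(3,3)$. It is weaker than the special example of \cite{EFF} for $p=5$ and has the same size as that for $p=7$. All entries exceed the general lower bound in \eqref{eq:eff}.

\section{Upper bounds for $r(n,q)$}
\label{sec:ub}

The results of this section are known, and we include the short deductions for completeness. The first is the planar case of the theorem in \cite{BS,Jam}.

\begin{lemma}
\label{lem:jam}
Let $q$ be a prime power. A set of points meeting every line of $\AG(2,q)$ has at least $2q-1$ elements. Consequently, $r(2,q)=(q-1)^2$.
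\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:order} (upper bound)]
For $n\ge 2$, partition $\AG(n,q)$ into $q^{n-2}$ parallel planes. By Lemma \ref{lem:jam}, a line-free set has at most $(q-1)^2$ points in each of them. Hence
\begin{equation}
\label{eq:upper}
r(n,q)\le q^{n-2}(q-1)^2.
\end{equation}
For $n=3$ the right-hand side is $(q-1)^3+(q-1)^2$, so $c_q\le 1$.
\end{proof}

The next lemma shows that $c_q$ tends to $1$ along the squares.

\begin{lemma}
\label{lem:baer}
Let $q$ be an odd prime power that is a square. Then
$$
c_q\ge \frac{q-2\sqrt q-2}{q-1}.
$$
\end{lemma}

\begin{proof}
The plane $\PG(2,q)$ contains two disjoint Baer subplanes, each of which has $q+\sqrt q+1$ points and meets every line \cite{Hir}. Let $B\subseteq\F_q^3$ be the union of the $1$-dimensional subspaces corresponding to their points. An affine line through the origin meets $B$ there. Any other affine line $\ell$ spans a $2$-dimensional subspace, which contains at least two of the chosen subspaces. At most one of these is parallel to $\ell$, so $\ell$ meets $B$. Therefore
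$$
r(3,q)\ge q^3-1-2(q-1)(q+\sqrt q+1)=(q-1)^3+(q-1)(q-2\sqrt q-2).
$$
\end{proof}

\section{Lower bounds for $r(3,q)$}
\label{sec:lb}

Let $A,I\subseteq\F_q^*$. We call $(A,I)$ an \emph{incidence-free pair} if
\begin{equation}
\label{eq:free}
au+v\ne 0\quad\text{for all } a\in A \text{ and } u,v\in I.
\end{equation}
In other words, none of the points $\langle(u,v,1)\rangle$ of $\PG(2,q)$ with $u,v\in I$ lies on any of the lines $\langle(a,1,0)\rangle^\perp$ with $a\in A$. Unlike in \cite{ESZ}, the numbers of points and lines need not be equal. What matters here is the quantity
$$
N(A,I)=|\{(a,u)\in A\times I : au\in I\}|.
$$
We shall need pairs for which $au$ usually belongs to $I$, although $-au$ never does.

The following form of Menelaus' theorem connects \eqref{eq:free} with the lines of $\AG(3,q)$.

\begin{lemma}
\label{lem:men}
Let $y_1,z_1,x_2,z_2,x_3,y_3\in\F_q^*$. If the points $(0,y_1,z_1)$, $(x_2,0,z_2)$ and $(x_3,y_3,0)$ are collinear in $\AG(3,q)$, then
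$$
\frac{z_1}{y_1}\cdot\frac{y_3}{x_3}+\frac{z_2}{x_2}=0.
$$
\end{lemma}

\begin{proof}
Three collinear points are linearly dependent as vectors. Thus
$$
0=\det\begin{pmatrix}0&y_1&z_1\\ x_2&0&z_2\\ x_3&y_3&0\end{pmatrix}=z_1x_2y_3+y_1z_2x_3,
$$
and we divide by $y_1x_2x_3$.
\end{proof}

We now carry out the exchange. It removes part of the quadric $z=xy$ from the cube and adds points of all three coordinate planes.

\begin{thm}
\label{thm:exchange}
Let $q$ be a prime power and $(A,I)$ an incidence-free pair. Then
\begin{equation}
\label{eq:exchange}
r(3,q)\ge (q-1)^3+3N(A,I)-2|A||I|.
\end{equation}
\end{thm}

\begin{proof}
Define
\begin{align*}
E&=\{(x,y,xy) : x\in A,\ y\in\F_q^*\},\\
R_1&=\{(0,y,z) : y,z\in\F_q^*\setminus I,\ z/y\in A\},\\
R_2&=\{(x,0,z) : x\in A,\ z\in I,\ z/x\in I\},\\
R_3&=\{(x,y,0) : x\in A,\ y\in I,\ y/x\in I\},
\end{align*}
and let
\begin{equation}
\label{eq:S}
S=\left((\F_q^*)^3\setminus E\right)\cup R_1\cup R_2\cup R_3.
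\end{equation}
The four sets in this union are pairwise disjoint, and $E$ is a subset of $(\F_q^*)^3$ of size $|A|(q-1)$. The map $(a,u)\mapsto(a,0,au)$ is a bijection from the pairs counted by $N(A,I)$ onto $R_2$. Hence $|R_2|=N(A,I)$, and likewise $|R_3|=N(A,I)$. The points of $R_1$ are the points $(0,y,ay)$ with $(a,y)\in A\times\F_q^*$, $y\notin I$ and $ay\notin I$. By inclusion and exclusion,
$$
|R_1|=|A|(q-1)-2|A||I|+N(A,I).
$$
So $|S|$ equals the right-hand side of \eqref{eq:exchange}, and it remains to prove that $S$ is line-free.

Suppose that $S$ contains a line $\ell$ with direction $(d_1,d_2,d_3)\ne(0,0,0)$. Whenever $d_i\ne0$, the line $\ell$ has a point $P_i$ whose $i$th coordinate is zero. By \eqref{eq:S} we then have $P_i\in R_i$. For those $i$ for which $P_i$ is defined, write
$$
P_1=(0,y_1,z_1),\qquad P_2=(x_2,0,z_2),\qquad P_3=(x_3,y_3,0).
$$

\medskip
\textsf{Case 1:} $d_1,d_2,d_3$ are all non-zero. Then $z_1/y_1\in A$, $y_3/x_3\in I$ and $z_2/x_2\in I$. Since $P_1,P_2,P_3$ are collinear, Lemma \ref{lem:men} contradicts \eqref{eq:free}.

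\medskip
\textsf{Case 2:} $d_1\ne0$ and exactly one of $d_2,d_3$ is zero. If $d_3=0$, then the third coordinate is constant on $\ell$, so $z_1=z_2$. This is impossible because $z_1\notin I$ and $z_2\in I$. If $d_2=0$, then in the same way $y_1=y_3$, whereas $y_1\notin I$ and $y_3\in I$.

\medskip
\textsf{Case 3:} $d_1\ne0$ and $d_2=d_3=0$. Then $\ell$ consists of all points $(x,y_1,z_1)$ with $x\in\F_q$. Since $z_1/y_1\in A$, the point $(z_1/y_1,y_1,z_1)$ of $\ell$ lies in $E$ and hence not in $S$, a contradiction.

\medskip
\textsf{Case 4:} $d_1=0$. Then $\ell$ lies in a plane $x=a$. At least one of $P_2,P_3$ is defined, so $a\in A$. No point of the form $(a,y,ay)$ belongs to $S$: for $y\ne 0$ it lies in $E$, and for $y=0$ it has two zero coordinates. Thus the linear function $z-ay$ has no zero on $\ell$, and so it is constant on $\ell$. This gives $d_3=ad_2$, whence $d_2$ and $d_3$ are both non-zero. Comparing the values of $z-ay$ at $P_2$ and $P_3$, we obtain $ay_3+z_2=0$. As $y_3,z_2\in I$, this contradicts \eqref{eq:free}.
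\end{proof}

The incidence-free pairs that we use come from short intervals of discrete logarithms.

\begin{lemma}
\label{lem:lift}
Let $q$ be an odd prime power and write $q-1=2hw$, where $h$ and $w$ are positive integers and $w$ is odd. Let $t$ be an integer with $0\le 2t<h$. Then there is an incidence-free pair $(A,I)$ such that
$$
3N(A,I)-2|A||I|\ge w^2\left((2t+1)(h-t)-3t(t+1)\right).
$$
\end{lemma}

\begin{proof}
Fix a generator $g$ of $\F_q^*$, and define a homomorphism $\ind:\F_q^*\to\mathbb{Z}/2h\mathbb{Z}$ by $\ind(g^i)=i \bmod 2h$. Each of its fibres has $w$ elements. Since $-1=g^{hw}$ and $w$ is odd, $\ind(-1)=h$. Let
\begin{align*}
A&=\{a\in\F_q^* : \ind(a)\equiv\alpha \text{ for some integer } \alpha \text{ with } |\alpha|\le t\},\\
I&=\{u\in\F_q^* : \ind(u)\equiv\beta \text{ for some integer } \beta \text{ with } 0\le\beta< h-t\}.
\end{align*}
Both intervals contain at most $h$ integers, so $|A|=(2t+1)w$ and $|I|=(h-t)w$.

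We first check \eqref{eq:free}. Let $a\in A$ and $u,v\in I$, and let $\alpha,\beta,\gamma$ be the integers representing their indices in the above intervals. If $au+v=0$, then $-au/v=1$, and therefore $h+\alpha+\beta-\gamma$ is divisible by $2h$. However,
$$
|\alpha+\beta-\gamma|\le|\alpha|+|\beta-\gamma|\le t+(h-t-1)<h,
$$
so that $0<h+\alpha+\beta-\gamma<2h$. Hence $(A,I)$ is incidence-free.

For each integer $\alpha$ with $|\alpha|\le t$, there are $h-t-|\alpha|$ integers $\beta$ such that both $\beta$ and $\alpha+\beta$ lie in $\{0,1,\ldots,h-t-1\}$. Each such pair $(\alpha,\beta)$ contributes $w^2$ pairs $(a,u)$ to $N(A,I)$. Thus
$$
N(A,I)\ge w^2\sum_{\alpha=-t}^{t}(h-t-|\alpha|)=w^2\left((2t+1)(h-t)-t(t+1)\right).
$$
Together with $|A||I|=w^2(2t+1)(h-t)$, this gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order} (lower bound)]
Write $q-1=2hw$ with $w$ odd and $h\ge1$ a power of $2$. Write $h=5t+s$ with integers $t\ge 0$ and $0\le s\le 4$. Then $2t<h$, and Theorem \ref{thm:exchange} and Lemma \ref{lem:lift} give
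\begin{equation}
\label{eq:cq}
c_q\ge\frac{(2t+1)(4t+s)-3t(t+1)}{4h^2}=\frac{5t^2+2ts+t+s}{4h^2}.
\end{equation}
Since $t$ and $s$ are not both zero,
$$
5t^2+2ts+t+s=\frac{h^2}{5}+t+\frac{s(5-s)}{5}>\frac{h^2}{5}.
$$
Hence $c_q>\frac1{20}$.

If $q\equiv3\pmod4$, then $(h,t,s)=(1,0,1)$, and \eqref{eq:cq} reads $c_q\ge\frac14$. If $q\equiv5\pmod 8$, then $(h,t,s)=(2,0,2)$, and \eqref{eq:cq} reads $c_q\ge\frac18$.
\end{proof}

The entries of Table \ref{tab:small} are obtained by substituting \eqref{eq:cq} into \eqref{eq:order}.

\section{Proof of Theorem \ref{thm:high}}
\label{sec:high}

We begin with a well-known observation.

\begin{lemma}
\label{lem:prod}
If $S\subseteq\F_q^m$ and $T\subseteq\F_q^n$ are line-free, then so is $S\times T$. In particular, $r(m+n,q)\ge r(m,q)\,r(n,q)$.
\end{lemma}

\begin{proof}
The direction of a line in $\F_q^m\times\F_q^n$ has a non-zero component in at least one factor, and the projection of the line to that factor is again a line.
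\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(a)]
Put $m=\lfloor n/3\rfloor$. By Lemma \ref{lem:prod}, \eqref{eq:cube} and Theorem \ref{thm:order},
\begin{align*}
r(n,q)&\ge r(3,q)^m(q-1)^{n-3m}\\
&>(q-1)^n\left(1+\frac{1}{20(q-1)}\right)^m\\
&\ge(q-1)^n+\frac{m}{20}(q-1)^{n-1}.
\end{align*}
On the other hand, \eqref{eq:upper} yields
\begin{align*}
r(n,q)-(q-1)^n&\le(q-1)^2\left(q^{n-2}-(q-1)^{n-2}\right)\\
&\le(n-2)(q-1)^2q^{n-3}\\
&=(n-2)(q-1)^{n-1}\left(1+\frac1{q-1}\right)^{n-3}.
\end{align*}
The last factor is less than $3$ because $n\le q$.
\end{proof}

For part (b) we let several copies of the three-dimensional example share their first coordinate. This is in the spirit of the extended product constructions for caps in \cite{Edel}.

\begin{proof}[Proof of Theorem \ref{thm:high}(b)]
Let $A=I$ be the set of non-zero squares of $\F_q$. As $-1$ is not a square, $(A,I)$ is incidence-free. Let $S$ be the line-free set given by \eqref{eq:S}, and for $x\in\F_q$ put
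$$
S_x=\{(y,z) : (x,y,z)\in S\}.
$$
Each $S_x$ is line-free. Write $C=(\F_q^*)^2$. If $x$ is a non-square, then $S_x=C$. If $x$ is a non-zero square, then $S_x$ arises from $C$ by deleting $q-1$ points and adding $(q-1)/2$ points on each axis. Thus $|S_x|=(q-1)^2$ for every $x\ne0$. Finally, $S_0$ consists of all pairs of non-squares, so $S_0\subseteq C$ and $|S_0|=\frac14|C|$.

Define $T\subseteq\F_q\times(\F_q^2)^k$ by
$$
T=\left(\{0\}\times\left(C^k\setminus(C\setminus S_0)^k\right)\right)\cup\bigcup_{x\ne0}\left(\{x\}\times S_x^k\right).
$$
Then
$$
|T|=(q-1)^{2k+1}+\left(1-\left(\tfrac34\right)^k\right)(q-1)^{2k}.
$$
Suppose that $T$ contains a line $\ell$.

\medskip
\textsf{Case 1:} The first coordinate is constant on $\ell$. Then $C^k$ or some $S_x^k$ contains a line, contrary to Lemma \ref{lem:prod}.

\medskip
\textsf{Case 2:} The first coordinate is not constant on $\ell$. Then
$$
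\ell=\{(x,\,v_1+xe_1,\,\ldots,\,v_k+xe_k) : x\in\F_q\}
$$
for some $v_i,e_i\in\F_q^2$. The point with $x=0$ lies in $T$, so $v_j\in S_0$ for some $j$. For $x\ne0$ we have $v_j+xe_j\in S_x$. Hence $S$ contains the line $\{(x,v_j+xe_j) : x\in\F_q\}$, a contradiction.
\end{proof}

By Lemma \ref{lem:prod} and Fekete's lemma, $\lim_{n\to\infty}r(n,q)^{1/n}$ exists and equals $\sup_n r(n,q)^{1/n}$. Theorem \ref{thm:order} shows that for odd $q$ this limit is at least $q-1+\frac1{60}-O(1/q)$. For $q=7$, Theorem \ref{thm:high}(b) with $k=2$ gives $r(5,7)\ge 8343$, so the limit exceeds $6.085$, compared with the value $6.082$ obtained in \cite{EFF}.

\begin{thebibliography}{99}

\bibitem{BDGP}
A.~Bishnoi, J.~D'haeseleer, D.~Gijswijt and A.~Potukuchi.
Blocking sets, minimal codes and trifferent codes.
\emph{J. London Math. Soc.}, 109:e12938, 2024.

\bibitem{BS}
A.~E. Brouwer and A.~Schrijver.
The blocking number of an affine space.
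\emph{J. Combin. Theory Ser. A}, 24:251--253, 1978.

\bibitem{CH}
B.~Csajb\'ok and T.~H\'eger.
Double blocking sets of size $3q-1$ in $\PG(2,q)$.
\emph{European J. Combin.}, 78:73--89, 2019.

\bibitem{Edel}
Y.~Edel.
Extensions of generalized product caps.
\emph{Des. Codes Cryptogr.}, 31:5--14, 2004.

\bibitem{EG}
J.~S. Ellenberg and D.~Gijswijt.
On large subsets of $\F_q^n$ with no three-term arithmetic progression.
\emph{Ann. of Math.}, 185:339--343, 2017.

\bibitem{EFF}
C.~Elsholtz, J.~F\"uhrer, E.~F\"uredi, B.~Kov\'acs, P.~P. Pach, D.~G. Simon and N.~Velich.
Maximal line-free sets in $\F_p^n$.
\emph{Period. Math. Hungar.}, 90:7--21, 2025.

\bibitem{ESZ}
A.~Elvey-Price, M.~A. Surani and S.~Zhou.
The isoperimetric number of the incidence graph of $\PG(n,q)$.
arXiv preprint, December 2016.

\bibitem{Hir}
J.~W.~P. Hirschfeld.
\emph{Projective Geometries over Finite Fields}.
Oxford University Press, second edition, 1998.

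\bibitem{Jam}
R.~E. Jamison.
Covering finite fields with cosets of subspaces.
\emph{J. Combin. Theory Ser. A}, 22:253--266, 1977.

\bibitem{Kov}
B.~Kov\'acs.
A superlinear improvement on line-free sets in $\F_p^3$.
arXiv:2605.23437, 2026.

\bibitem{MW}
D.~Mubayi and J.~Williford.
On the independence number of the Erd\H{o}s--R\'enyi and projective norm graphs and a related hypergraph.
\emph{J. Graph Theory}, 56:113--127, 2007.

\end{thebibliography}
\end{document}
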